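\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}{Problem}
\newtheorem{question}[problem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

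\title[Bounded isometries of the Urysohn space]{The group of bounded isometries of the Urysohn space is simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bounded isometries of the Urysohn space, and those of the rational Urysohn space, form a simple group. This answers a question of Cameron and Vershik. It follows that the full isometry group of the Urysohn space has exactly three normal subgroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Bounded isometries}
The \emph{Urysohn space} $\U_{\R}$ is the unique complete separable metric space that contains every finite metric space and in which every isometry between finite subsets extends to the whole space. It has a countable analogue $\U_S$ for each countable subgroup $S\neq\{0\}$ of $\R$, namely the Fra\"iss\'e limit of the finite metric spaces with distances in $S$. The space $\U_{\Q}$ is the \emph{rational Urysohn space}.

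\begin{defn}
The \emph{displacement} of an isometry $g$ of a metric space $X$ is
\[
\|g\|=\sup_{x\in X}d(x,gx)\in[0,\infty].
\]
We call $g$ \emph{bounded} if $\|g\|<\infty$, and write $B(X)$ for the set of bounded isometries.
\end{defn}

Displacement is subadditive and invariant under conjugation and inversion, so $B(X)$ is a normal subgroup of $\Isom(X)$. Cameron and Vershik \cite{CV} observed that for the rational Urysohn space this subgroup is proper and non-trivial. They raised the following question, which makes equal sense for $\U_{\R}$.

\begin{problem}\label{CV problem}
Are the groups $B(\U_{\Q})$ and $\Isom(\U_{\Q})/B(\U_{\Q})$ simple?
\end{problem}

The question about the quotient was answered by Tent and Ziegler \cite{TZ1}, who proved in particular that $\Isom(\U_{\R})/B(\U_{\R})$ is simple. Their tool is a general criterion for structures with a stationary independence relation, which builds on work of Lascar \cite{Las} and of Macpherson and Tent \cite{MT}. In \cite{TZ2} they showed that the isometry group of the Urysohn space \emph{of diameter one} is simple. Evans, Hubi\v{c}ka, Kone\v{c}n\'y, Li and Ziegler \cite{EHKLZ} obtained simplicity for a large class of generalized metric spaces with finitely many distances.

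As far as we know, the question about the bounded isometries has remained open. There are two obstacles to applying the criterion directly. It requires an element that moves points to independent positions, which a bounded isometry of an unbounded Urysohn space cannot do. It also produces its conjugating elements by a category argument in the full isometry group, whereas here they have to lie in the meagre subgroup $B(X)$.

\subsection*{Simplicity}
In the three theorems below, $X$ is either $\U_{\R}$ or one of the countable spaces $\U_S$. Our main result completes the solution of Problem \ref{CV problem}.

\newcommand{\textsimple}{Every non-trivial subgroup of $\Isom(X)$ that is normalized by $B(X)$ contains $B(X)$. In particular, $B(X)$ is simple, and the only normal subgroups of $\Isom(\U_{\R})$ are $\{1\}$, $B(\U_{\R})$ and $\Isom(\U_{\R})$.}
\begin{thmx}\label{simple theorem}
\textsimple
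\end{thmx}

It is deduced from a quantitative statement, similar in form to the bound of Liebeck and Shalev \cite{LS} for finite simple groups.

\newcommand{\textwidth@thm}{}
\newcommand{\textconj}{Let $g\in\Isom(X)\setminus\{1\}$ and $h\in B(X)$, and put $q=\max\{1,\lceil\|h\|/\|g\|\rceil\}$. Then $h$ is a product of at most $320q$ elements of the form $cg^{\pm1}c^{-1}$ with $c\in B(X)$.}
\begin{thmx}\label{conjugates theorem}
\textconj
\end{thmx}

By subadditivity at least $\|h\|/\|g\|$ factors are needed, so the estimate is optimal up to the value of the constant.

\subsection*{Invariant norms and topologies}
A \emph{conjugation-invariant norm} on a group is a subadditive function to $[0,\infty)$ that is invariant under conjugation and inversion and vanishes only at $1$; see \cite{BIP}. On $B(X)$, every such norm is a function of the displacement up to a bounded factor.

\newcommand{\textnorms}{The following statements hold.
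\begin{enumerate}[(1)]
\item Every element of $B(X)$ is a product of $32$ commutators of elements of $B(X)$.
\item For every conjugation-invariant norm $\nu$ on $B(X)$ there is a non-decreasing function $\varphi:[0,\infty)\to[0,\infty)$ such that $\nu(h)\leq\varphi(\|h\|)\leq320\,\nu(h)$ for all $h\in B(X)$.
\item Exactly three group topologies on $B(\U_{\R})$ have a base of conjugation-invariant neighbourhoods of $1$: the discrete one, the indiscrete one and that of uniform convergence.
\end{enumerate}}
\begin{thmx}\label{norms theorem}
\textnorms
\end{thmx}

\subsection*{Stabilizers of nets}
Our starting point is the method used by Ghadernezhad and de la Nuez Gonz\'alez \cite[Sections 3 and 6]{GN} to prove that $\Isom(\U_{\R})$ is a minimal topological group. They show that a neighbourhood of $1$ is large by writing an arbitrary isometry $h$ as a short product of elements of pointwise stabilizers of finite sets. Such a product is read off from a zigzag path of finite sets leading from $A$ to $hA$. In the Urysohn space the path is closed by a set whose points are equidistant from $a$ and $ha$ for all $a\in A$.

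We carry this out with \emph{nets}, that is, coarsely dense subsets, in place of finite sets. An isometry that fixes a net pointwise is automatically bounded, which removes the second obstacle above. Independence over a net only requires points to be moved a bounded distance, which removes the first. Given a bounded isometry $h$, we construct nets $Y$ and $Y'$ joined to $hY$ by the one-step zigzag path $Y,Y',hY$, so that
\[
h\in G_{Y'}\,G_Y ,
\]
where $G_Y$ denotes the pointwise stabilizer of $Y$. The new ingredient is Lemma \ref{covering lemma}. It finds a point equidistant from the two members of each of finitely many given pairs, at a \emph{fixed} distance from any prescribed point.

The same lemma provides an isometry $b$ fixing $Y\cup gY$ pointwise. As in the classical commutator argument for homeomorphism groups \cite{And}, the commutator of $b$ and $g$ then lies both in $G_Y$ and in the normal closure of $g$. Finally, we apply the criterion of Tent and Ziegler inside $G_Y$. That criterion is the only substantial result we quote in proving Theorem \ref{conjugates theorem}.

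Section \ref{sec review} recalls the background, and Section \ref{sec criterion} adapts the criterion to nets. Section \ref{sec displacement} contains the one property of $g$ that we need. The nets are built in Section \ref{sec construction}, and the theorems are proved in Section \ref{sec proofs}.

\section{Review of Urysohn spaces and independence}\label{sec review}

Until the end of Section \ref{sec construction} we fix a countable subgroup $S\neq\{0\}$ of $\R$, and write $\U=\U_S$, $G=\Isom(\U)$ and $B=B(\U)$.

\subsection{Kat\v{e}tov functions}
For $C\subseteq\U$ we write $x\equiv_Cx'$ if $d(x,c)=d(x',c)$ for all $c\in C$. A point $e$ lies \emph{between} $a$ and $z$ if $d(a,z)=d(a,e)+d(e,z)$. The triangle inequality gives:
\begin{equation}\label{between}
\text{if $e$ lies between $a$ and $z$, and $e'$ between $a$ and $e$, then $e'$ lies between $a$ and $z$.}
\end{equation}
We write $A\ind_CZ$ if for all $a\in A$ and $z\in Z$ some point of $C$ lies between $a$ and $z$. The set $C$ is allowed to be infinite.

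A \emph{Kat\v{e}tov function} on a finite non-empty set $A\subseteq\U$ is a map $f:A\to S_{>0}$ such that
\[
|f(p)-f(q)|\leq d(p,q)\leq f(p)+f(q)\qquad(p,q\in A).
\]
The defining property of $\U$ is that every such $f$ is \emph{realized}: there is $x\in\U$ with $d(x,p)=f(p)$ for all $p\in A$. The \emph{free extension} of $f$ to a finite set containing $A$ is the Kat\v{e}tov function $z\mapsto\min_{p\in A}(f(p)+d(p,z))$. Realizing free extensions gives the following.

\begin{fact}\label{extension fact}
Let $Z\subseteq\U$ be finite.
\begin{enumerate}[(1)]
\item Every Kat\v{e}tov function on $A$ has a realization $x$ with $x\ind_AZ$.
\item Given a finite non-empty partial isometry $p$ and $x\in\U$, there is $x'$ such that $p\cup\{(x,x')\}$ is a partial isometry and $x'\ind_{\im p}Z$.
\end{enumerate}
\end{fact}

In (2) we allow $x\in\dom p$, in which case $x'=px$. The next lemma is well known.

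\begin{lem}\label{bounded extension}
Every finite partial isometry of $\U$ extends to an element of $B$.
\end{lem}
\begin{proof}
Let $p\neq\emptyset$ move each point of its domain by at most $R\in S_{>0}$. By back and forth, it is enough to extend $p$ to a given $x\notin\dom p$ with the same bound. Consider the Kat\v{e}tov function $f(pz)=d(x,z)$ on $\im p$.

If $x=pz$ for some $z$, then any realization $x'$ of $f$ satisfies $d(x',x)=d(pz,z)\leq R$. Otherwise, let $m=\min_z(d(x,z)+d(x,pz))$. By the triangle inequality, both $R$ and $m$ are at least $|d(x,z)-d(x,pz)|$ for every $z\in\dom p$. So $f$ remains Kat\v{e}tov if we set $f(x)=\min\{R,m\}$, and we send $x$ to a realization of it.
\end{proof}

\subsection{Stationary independence relations}
Let $\M$ be a countable structure. The \emph{type} of a tuple over a finite set $C$ will mean its orbit under the pointwise stabilizer of $C$ in $\Aut(\M)$. Following \cite{TZ1}, a ternary relation $\ind^*$ on finite subsets of $\M$ is a \emph{stationary independence relation} if it is $\Aut(\M)$-invariant and has the following properties.
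\begin{itemize}
\item (symmetry) $A\ind^*_CD$ implies $D\ind^*_CA$.
\item (monotonicity and transitivity) $A\ind^*_CD\cup E$ if and only if $A\ind^*_CD$ and $A\ind^*_{C\cup D}E$.
\item (existence) Given $C$ and $D$, every type over $C$ contains a tuple $a$ with $a\ind^*_CD$.
\item (stationarity) Any two such tuples have the same type over $C\cup D$.
\end{itemize}
An automorphism $n$ \emph{moves almost maximally} if, for every finite $C$, every type of a single element over $C$ contains some $x$ with $x\ind^*_Cnx$.

\begin{fact}[{\cite[Corollary 5.4]{TZ1}}]\label{TZ fact}
Let $\M$ be a countable structure with a stationary independence relation, and suppose that $n\in\Aut(\M)$ moves almost maximally. Then every element of $\Aut(\M)$ is a product of sixteen conjugates of $n^{\pm1}$ in $\Aut(\M)$.
\end{fact}

\section{A criterion for stabilizers of nets}\label{sec criterion}

A set $Y\subseteq\U$ is an \emph{$r$-net} if every point of $\U$ is at distance at most $r$ from some point of $Y$. In that case $\|k\|\leq2r$ for all $k\in G_Y$, so that $G_Y\leq B$.

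\begin{defn}
We call $Y$ \emph{good} if it satisfies the following condition.
\begin{enumerate}
\item[(E)] Let $p$ be a finite partial isometry with $z\equiv_Ypz$ for all $z\in\dom p$, let $x\in\U$, and let $Z$ be finite. Then there is $x'\equiv_Yx$ such that $p\cup\{(x,x')\}$ is a partial isometry and $x'\ind_{Y\cup\im p}Z$.
\end{enumerate}
We say that $n\in G_Y$ is \emph{large over $Y$} if it satisfies the following condition.
\begin{enumerate}
\item[(M)] For every finite $A$ and every $x\in\U$ there is $x'\equiv_{Y\cup A}x$ with $x'\ind_{Y\cup A}nx'$.
\end{enumerate}
\end{defn}

\begin{prop}\label{net criterion}
If $Y$ is good and $n\in G_Y$ is large over $Y$, then every element of $G_Y$ is a product of sixteen conjugates of $n^{\pm1}$ by elements of $G_Y$.
\end{prop}
\begin{proof}
Let $\M$ be the space $\U$ with a binary relation for each distance and a constant for each point of $Y$. Then $\Aut(\M)=G_Y$. By (E) and back and forth, every finite partial isometry $p$ with $z\equiv_Ypz$ on its domain extends to an element of $G_Y$. Thus the type of a tuple over a finite set $C$ is determined by the distances between its entries and their distances to $Y\cup C$.

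Define $A\ind^*_CD$ to mean $A\ind_{Y\cup C}D$. Invariance, symmetry and monotonicity are immediate, and transitivity follows from \eqref{between}. If $a\ind_{Y\cup C}D$, then
\[
d(a_i,z)=\min_{e\in Y\cup C}\bigl(d(a_i,e)+d(e,z)\bigr)
\]
for each entry $a_i$ and each $z\in D$. This gives stationarity.

For existence, let $(a_1,\dots,a_k)$ be a tuple. Starting from $\id_C$, use (E) to choose $a_1',\dots,a_k'$ in turn, so that $(a_i')_i$ has the same type over $C$ as $(a_i)_i$ and
\[
a_i'\ind_{Y\cup C\cup\{a_1',\dots,a_{i-1}'\}}D .
\]
By \eqref{between} and induction on $i$, we get $a_i'\ind_{Y\cup C}D$ for all $i$.

So $\ind^*$ is a stationary independence relation on $\M$. Condition (M) says that $n$ moves almost maximally, and Fact \ref{TZ fact} applies.
\end{proof}

\section{Points with large displacement}\label{sec displacement}

In this section we fix $g\in G$ and $L\in S_{>0}$, and assume that $d(w,gw)\geq L$ for some $w\in\U$. We show that points that are moved far can be found in any prescribed position. Lemma \ref{displacement lemma} is a truncated version of a property of unbounded isometries used in \cite{TZ1}.

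\begin{lem}\label{far witness}
For every $x_0\in\U$ and every finite $E\subseteq\U$ there are $K\in S_{>0}$ and $u\in\U$ such that $d(u,gu)\geq L$ and $d(u,z)=K+d(x_0,z)$ for all $z\in E\cup\{x_0\}$.
\end{lem}
\begin{proof}
We may assume that $x_0,w,gw\in E$. Choose $K\in S$ with $K\geq L$ and $K\geq\operatorname{diam}E$. Let $w'$ realize the function $z\mapsto K+d(w,z)$ on $E\cup g^{-1}E$. Then
\[
d(w',gw')\geq d(w',gw)-d(gw',gw)=d(w,gw)\geq L .
\]
Also $d(gw',z)=d(w',g^{-1}z)\geq K$ for all $z\in E$.

Define $f(z)=K+d(x_0,z)$ for $z\in E$, and $f(w')=K$. This is a Kat\v{e}tov function, because $d(x_0,z)\leq K\leq d(w',z)\leq2K$ for $z\in E$. Let $u$ realize $f$, with $u\ind_{E\cup\{w'\}}gw'$. Then $d(u,gw')\geq\min\{2K,K+L\}=K+L$, while $d(gu,gw')=K$. Hence $d(u,gu)\geq L$.
\end{proof}

\begin{lem}\label{displacement lemma}
Let $C\neq\emptyset$ and $Z$ be finite, and let $x\in\U$. There is $x'\equiv_Cx$ with $x'\ind_CZ$ such that either $d(x',gx')\geq L$ or $x'\ind_Cgx'$.
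\end{lem}
\begin{proof}
Put $F=C\cup g^{-1}C\cup Z$, and choose $x_0\equiv_Cx$ with $x_0\ind_CF$. Let
\[
m=\min_{c\in C}\bigl(d(x_0,c)+d(x_0,g^{-1}c)\bigr),\qquad t=\min\{L,m\}.
\]
If $z\in F$ and $c\in C$ lies between $x_0$ and $z$, then
\begin{equation}\label{lower bound}
d(x_0,z)+d(x_0,g^{-1}z)=d(x_0,c)+d(g^{-1}c,g^{-1}z)+d(g^{-1}z,x_0)\geq m .
\end{equation}

Take $K$ and $u$ from Lemma \ref{far witness}, applied to $x_0$ and $E=F\cup g^{-1}F$. Choose $x'\equiv_{F\cup\{u\}}x_0$ with $x'\ind_{F\cup\{u\}}gu$. Then $x'\equiv_Cx$ and $x'\ind_CZ$.

Some $z\in F\cup\{u\}$ lies between $x'$ and $gu$. If $z=u$, then $d(x',gu)\geq K+L$. If $z\in F$, then \eqref{lower bound} gives
\[
d(x',gu)=d(x_0,z)+d(g^{-1}z,u)=d(x_0,z)+K+d(x_0,g^{-1}z)\geq K+m .
\]
Since $d(gx',gu)=d(x',u)=K$, in both cases $d(x',gx')\geq t$.

If $t=L$ we are done. Otherwise $t=m$. As $x'\equiv_Fx_0$, we have $m=d(x',c)+d(c,gx')$ for some $c\in C$, and this $c$ lies between $x'$ and $gx'$.
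\end{proof}

\section{Construction of the nets}\label{sec construction}

By an \emph{involution} we mean a map whose square is the identity.

\begin{defn}
An involution $\tau\in G$ has \emph{many fixed points} if every $\tau$-invariant Kat\v{e}tov function on a finite $\tau$-invariant set is realized by a fixed point of $\tau$.
\end{defn}

Such an involution has at least one fixed point, as one sees from a large constant function on an orbit. This section is devoted to the following result.

\begin{prop}\label{main proposition}
Let $r\in S_{>0}$, and let $g\in G$ move some point by at least $2r$. Let $h\in G$, and fix one of the following two cases:
\begin{enumerate}[(I)]
\item $\|h\|\leq r$;
\item $\|h\|\leq2r$, and $h$ is an involution with many fixed points.
\end{enumerate}
Then there are a good $r$-net $Y$ and $b\in G_{Y\cup gY}$ such that $b^{-1}g^{-1}bg$ is large over $Y$. In case (I) we can arrange that $h$ agrees on $Y$ with an involution $\tau\in G$ that has many fixed points. In case (II) we can arrange that $h\in G_Y$.
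\end{prop}

Note that $b^{-1}g^{-1}bg\in G_Y$ whenever $b\in G_{Y\cup gY}$.

\subsection{Approximations}
We build $Y$, $b$ and $\tau$ in finite pieces. An auxiliary set $W$ records the points whose distances to the future elements of $Y$ are under control.

\begin{defn}
An \emph{approximation} consists of finite sets $\emptyset\neq Y\subseteq W\subseteq\U$, a finite partial isometry $b$ and, in case (I), an isometric involution $\tau$ of a finite set $T\subseteq\U$, subject to the following conditions.
\begin{enumerate}[(A1)]
\item Every point of $W$ is at distance at most $r$ from $Y$.
\item The map $b$ is defined and equal to the identity on $Y\cup gY$. If $z\in\dom b$ and $bz\neq z$, then $z$, $bz$, $g^{-1}z$ and $g^{-1}bz$ belong to $W$.
\item In case (I), we have $Y\subseteq T$ and $T\cup h^{-1}T\subseteq W$, and $\tau$ agrees with $h$ on $Y$. In case (II), $h$ fixes $Y$ pointwise.
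\end{enumerate}
A second approximation, written with primes, \emph{extends} the first if each of its components contains the corresponding component of the first and
\begin{equation}\label{persistence}
p,q\in W\text{ and }p\equiv_Yq\quad\Longrightarrow\quad p\equiv_{Y'}q .
\end{equation}
\end{defn}

Extension is a transitive relation. Adding to $W$ finitely many points at distance at most $r$ from $Y$ always gives an extension.

Approximations exist. Take a point $y$, fixed by $h$ in case (II). Let $Y=\{y\}$ and $W=\{y,hy,h^{-1}y\}$, let $b$ be the identity on $\{y,gy\}$, and in case (I) let $\tau$ exchange $y$ and $hy$.

\begin{lem}\label{covering lemma}
Given an approximation, a point $x$ and a finite set $Z$, there is an extension with $Y'=Y\cup\{y\}$ and $x\in W'$, where
\[
d(y,x)=r\qquad\text{and}\qquad d(y,z)\geq r\quad\text{for all }z\in W\cup Z .
\]
Moreover $\dom b'=\dom b\cup\{y,gy\}$ and, in case (I), $T'=T\cup\{y,hy\}$ with $y,hy\notin T$.
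\end{lem}
\begin{proof}
Consider the pseudometric
\[
d_Y(p,q)=\max_{e\in Y}|d(p,e)-d(q,e)|\leq d(p,q).
\]
If $d(p,e)\leq r$ for some $e\in Y$, then for every $q$ we have
\begin{equation}\label{distortion}
d_Y(p,q)\geq d(q,e)-d(p,e)\geq d(p,q)-2r .
\end{equation}
Let $V=W\cup\{x\}$ in case (I), and $V=W\cup hW\cup\{x,hx\}$ in case (II). Define
\[
f(p)=r+d_Y(x,p)\qquad(p\in V).
\]

We check that $f$ is Kat\v{e}tov. It is $1$-Lipschitz, and $f(p)+f(q)\geq2r+d_Y(p,q)$. By \eqref{distortion}, this is at least $d(p,q)$ whenever $p$ or $q$ is within $r$ of $Y$. That covers all pairs of distinct points except $\{x,hx\}$ in case (II), and there $d(x,hx)\leq2r$.

In case (I), let $y$ realize the free extension of $f$ to $V\cup Z$. In case (II), the function $f$ is $h$-invariant because $h$ fixes $Y$. Its free extension to $V\cup Z\cup hZ$ is then $h$-invariant too, and we let $y$ be a realization fixed by $h$. In both cases $y$ has the distances required in the statement. By the form of $f$,
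\begin{equation}\label{equidistant}
p,q\in W\text{ and }p\equiv_Yq\quad\Longrightarrow\quad d(y,p)=d(y,q),
\end{equation}
which is \eqref{persistence}.

We now extend $b$. Let $z\in\dom b$ with $bz\neq z$. Since $b$ fixes $Y\cup gY$, we have $z\equiv_Ybz$ and $g^{-1}z\equiv_Yg^{-1}bz$. By (A2) and \eqref{equidistant}, each of $y$ and $gy$ is equidistant from $z$ and $bz$. This is also trivially true if $bz=z$. Hence $b'=b\cup\{(y,y),(gy,gy)\}$ is a partial isometry.

In case (I) we also have to extend $\tau$. Since $T\cup h^{-1}T\subseteq W$ and $y\notin W$, neither $y$ nor $hy$ is in $T$. For $p\in T$ and $e\in Y$ we have
\[
d(e,h^{-1}\tau p)=d(he,\tau p)=d(\tau e,\tau p)=d(e,p).
\]
So $p\equiv_Yh^{-1}\tau p$, and \eqref{equidistant} gives $d(y,p)=d(hy,\tau p)$. Replacing $p$ by $\tau p$ gives $d(y,\tau p)=d(hy,p)$. Thus exchanging $y$ and $hy$ extends $\tau$ to an isometric involution of $T\cup\{y,hy\}$.

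Finally, put $W'=W\cup\{x,y,hy,h^{-1}y\}$. The new points are within $r$ of $y$, because $\|h\|\leq r$ in case (I) and $hy=y$ in case (II).
\end{proof}

We refer to an application of this lemma as \emph{covering $x$ by $y$, away from $Z$}. From now on the letters $Y,W,b,\tau,T$ denote the components of the current approximation, which changes as we pass to extensions.

\subsection{Extending the partial isometries}

\begin{lem}\label{extending b}
Suppose that $b\cup\{(z,z')\}$ is a partial isometry, and that $W$ contains either both of $z,g^{-1}z$ or both of $z',g^{-1}z'$. Then adding $(z,z')$ to $b$ and these four points to $W$ gives an extension. Consequently, any given point belongs to $\dom b\cap\im b$ in some extension.
\end{lem}
\begin{proof}
As $b$ fixes $Y\cup gY$, we have $z\equiv_Yz'$ and $g^{-1}z\equiv_Yg^{-1}z'$. So all four points are within $r$ of $Y$. For the last assertion, cover the given point and its image under $g^{-1}$, and then apply Fact \ref{extension fact} to $b$ and to $b^{-1}$.
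\end{proof}

\begin{lem}\label{extending tau}
In case (I), the following statements hold for every approximation.
\begin{enumerate}[(1)]
\item Any given point $z$ belongs to $T$ in some extension.
\item If $f$ is a $\tau$-invariant Kat\v{e}tov function on a $\tau$-invariant subset of $T$, then in some extension $f$ is realized by a fixed point of $\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), first cover $z$ and $h^{-1}z$. If $z$ is not yet in $T$, choose $z'$ with $d(z',\tau p)=d(z,p)$ for all $p\in T$. Then $z'\notin T$, and exchanging $z$ and $z'$ extends $\tau$ to an isometric involution. For $e\in Y$ we have
\[
d(h^{-1}z',e)=d(z',\tau e)=d(z,e),\qquad d(z',e)=d(z,\tau e)=d(h^{-1}z,e).
\]
So $z'$ and $h^{-1}z'$ are within $r$ of $Y$, and we may add them to $W$.

For (2), let $T_0$ be the present set $T$. Replace $f$ by its free extension to $T_0$, which is still $\tau$-invariant, and let $z_0$ realize it. Cover $z_0$ by a point $y$, so that now $T=T_0\cup\{y,hy\}$. Set $f(y)=f(hy)=r$.

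The resulting function on $T$ is $\tau$-invariant, and we claim that it is Kat\v{e}tov. Its restriction to $T_0\cup\{y\}$ is realized by $z_0$, so it is Kat\v{e}tov. Applying $\tau$ shows the same for $T_0\cup\{hy\}$. For the remaining pair we have $d(y,hy)\leq r$.

Let $z$ realize $f$. Then $z\notin T$, and by invariance of $f$ we may extend $\tau$ by fixing $z$. Since $d(z,y)=r$ and $d(h^{-1}z,y)=d(z,hy)=r$, we may add $z$ and $h^{-1}z$ to $W$.
\end{proof}

\subsection{Moving the commutator}

\begin{lem}\label{moving lemma}
Given an approximation, a finite set $A$ and a point $x$, there are a point $x'$ and an extension in which
\begin{itemize}
\item $x,x'\in W$ and $x'\equiv_{Y\cup A}x$;
\item the point $u=b^{-1}g^{-1}bgx'$ is defined, and $x'\ind_{Y\cup A}u$.
\end{itemize}
\end{lem}
\begin{proof}
Cover $x$ by a point $y_0$. Let $C=Y\cup A$ and $D_0=\dom b$, both taken at this stage. Lemma \ref{displacement lemma} with $L=2r$ gives $x'\equiv_Cx$ such that $x'\ind_CD_0$ and
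\begin{equation}\label{dichotomy}
d(x',gx')\geq2r\qquad\text{or}\qquad x'\ind_Cgx' .
\end{equation}
As $d(x',y_0)=r$, we may add $x'$ to $W$. By \eqref{persistence}, the relation $x'\equiv_{Y\cup A}x$ will hold in all later extensions.

\emph{Step 1: defining $bgx'$.} Cover $gx'$ by a point $y_1$, away from $\{g^{-1}x'\}\cup g^{-2}b(D_0)$. The domain of $b$ is now $D_1=D_0\cup\{y_1,gy_1\}$. By Fact \ref{extension fact} and Lemma \ref{extending b}, we can extend $b$ by sending $gx'$ to a point $v$ with $v\ind_{b(D_1)}g^2y_1$. Put $w=g^{-1}v$, which now belongs to $W$.

There is $e\in D_1$ such that
\[
d(w,gy_1)=d(v,g^2y_1)=d(gx',e)+d(be,g^2y_1).
\]
If $e\in D_0$, the second summand is at least $r$ by the choice of $y_1$. If $e\in\{y_1,gy_1\}$, the first summand is at least $r$, since $d(gx',y_1)=r$ and $d(x',y_1)\geq r$. Hence $d(w,gy_1)\geq r$.

\emph{Step 2: defining $b^{-1}w$.} Cover $g^{-1}w$ by a point $y_2$, away from $\{g^{-1}x'\}$. We now have
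\begin{equation}\label{far points}
d(x',gy_i)\geq r\quad\text{and}\quad d(w,gy_i)\geq r\qquad(i=1,2),
\end{equation}
and the domain of $b$ is
\[
D_2=D_0\cup\{gx',y_1,y_2,gy_1,gy_2\}.
\]
Apply Fact \ref{extension fact} to $b^{-1}$ and use Lemma \ref{extending b}. This lets us extend $b$ so that $bu=w$, for a point $u$ with $u\ind_{D_2}x'$. Thus $u=b^{-1}g^{-1}bgx'$.

\emph{Step 3: independence.} We have to find a point of $Y\cup A$ between $x'$ and $u$. Since $b$ fixes $y_0$ and $gy_0$, we have $d(u,y_0)=d(x',y_0)=r$. So if $d(x',u)\geq2r$, then $y_0$ is such a point.

Assume therefore that $d(x',u)<2r$, and let $e\in D_2$ lie between $x'$ and $u$. There are four possibilities.
\begin{itemize}
\item If $e\in D_0$, then some point of $C$ lies between $x'$ and $e$, and we conclude by \eqref{between}.
\item If $e=gx'$, then $d(x',gx')<2r$. By \eqref{dichotomy} some point of $C$ lies between $x'$ and $e$, and we conclude in the same way.
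\item If $e=y_i$, then $e\in Y$ and we are done.
\item If $e=gy_i$, then $be=e$, so $d(e,u)=d(e,w)$. By \eqref{far points} we get $d(x',u)\geq2r$, so this case does not occur.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Proposition \ref{main proposition}}
We construct a sequence of approximations, each extending the previous one. As $\U$ and $S$ are countable, we can carry out each of the following tasks at some stage.
\begin{enumerate}[(a)]
\item For each point $x$: cover $x$, and put $x$ into $\dom b\cap\im b$ (Lemmas \ref{covering lemma} and \ref{extending b}).
\item For each finite partial isometry $p$, point $x$ and finite set $Z$: first cover $x$ and all points of $\dom p\cup\im p$. If afterwards $z\equiv_Ypz$ for all $z\in\dom p$, then $p\cup\id_Y$ is a finite partial isometry. In that event, use Fact \ref{extension fact} to extend it by a pair $(x,x')$ with $x'\ind_{Y\cup\im p}Z$, and add $x'$ to $W$. This is allowed because $x'\equiv_Yx$.
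\item For each finite set $A$ and point $x$: apply Lemma \ref{moving lemma}.
\item In case (I), for each Kat\v{e}tov function $f$ on a finite set $D$: put $D$ into $T$. If $D$ and $f$ are then $\tau$-invariant, realize $f$ by a fixed point of $\tau$ (Lemma \ref{extending tau}).
\end{enumerate}

Let $Y_\infty$, $b$ and, in case (I), $\tau$ be the unions of the respective components. By (a), the set $Y_\infty$ is an $r$-net and $b\in G_{Y_\infty\cup gY_\infty}$. By \eqref{persistence}, if at some stage $p,q\in W$ and $p\equiv_Yq$, then $p\equiv_{Y_\infty}q$. A statement of the form $x'\ind_{Y\cup A}Z$ also persists when $Y$ grows.

If $p$ satisfies the hypothesis of (E) over $Y_\infty$, then it passes the test in (b). So (b) shows that $Y_\infty$ is good. Likewise, (c) shows that $b^{-1}g^{-1}bg$ is large over $Y_\infty$.

In case (I), task (d) makes $\tau$ an involution of $\U$ with many fixed points, and by (A3) it agrees with $h$ on $Y_\infty$. In case (II), condition (A3) gives $h\in G_{Y_\infty}$.\qed

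\section{Proofs of the main results}\label{sec proofs}

\subsection{Factoring through two stabilizers}
We keep the notation $\U=\U_S$, $G=\Isom(\U)$ and $B=B(\U)$. A \emph{$B$-conjugate} is a conjugate by an element of $B$.

\begin{prop}\label{factorization}
Let $r\in S_{>0}$ and $g,h\in G$. Suppose that $\|h\|\leq r$ and that $g$ moves some point by at least $4r$. Then $h$ is a product of $32$ $B$-conjugates of elements of the form $(b^{-1}g^{-1}bg)^{\pm1}$ with $b\in B$. In particular, $h$ is a product of $64$ $B$-conjugates of $g^{\pm1}$.
\end{prop}
\begin{proof}
Case (I) of Proposition \ref{main proposition} gives a good $r$-net $Y$, an element $b\in G_Y$, and an involution $\tau$ with many fixed points that agrees with $h$ on $Y$. Then $\tau h\in G_Y$, and so
\[
\|\tau\|\leq\|\tau h\|+\|h\|\leq3r .
\]
We may therefore apply case (II) to $\tau$, with $2r$ in place of $r$. This gives a good $2r$-net $Y'$ with $\tau\in G_{Y'}$, and an element $b'\in G_{Y'}$. Now
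\[
h=\tau\cdot(\tau h)\in G_{Y'}\,G_Y .
\]
The commutators $b^{-1}g^{-1}bg$ and $b'^{-1}g^{-1}b'g$ are large over $Y$ and $Y'$ respectively. Both stabilizers are contained in $B$, so applying Proposition \ref{net criterion} to each factor proves the first claim. The second follows because $b^{-1}g^{-1}bg$ is the product of a $B$-conjugate of $g^{-1}$ with $g$.
\end{proof}

The complete space reduces to the countable ones.

\begin{lem}\label{reduction}
Given $g,h\in\Isom(\U_{\R})$, there is a countable dense subspace of $\U_{\R}$ that is invariant under $g^{\pm1}$ and $h^{\pm1}$ and is isometric to some $\U_S$.
\end{lem}
\begin{proof}
Start with a countable dense set $X_0$. Given $X_i$, let $S_i$ be the group generated by the distances in $X_i$. Choose a countable set $X_{i+1}\supseteq X_i$ that is invariant under $g^{\pm1}$ and $h^{\pm1}$ and realizes all $S_i$-valued Kat\v{e}tov functions on finite subsets of $X_i$. Then $\bigcup_iX_i$ has the defining property of $\U_S$ for $S=\bigcup_iS_i$.
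\end{proof}

Every isometry of such a subspace extends uniquely to $\U_{\R}$, with the same displacement. It is therefore enough to prove Theorem \ref{conjugates theorem} and part (1) of Theorem \ref{norms theorem} for $X=\U_S$.

\subsection{Simplicity}

\begin{thm*}[\ref{conjugates theorem}]
\textconj
\end{thm*}
\begin{proof}
We may assume that $X=\U_S$ and $h\neq1$. By the choice of $q$ we have $4\|h\|<5q\|g\|$. Choose $r\in S$ with $r\geq\|h\|$ and $4r<5q\|g\|$. This is clearly possible if $S$ is dense in $\R$, and if $S$ is discrete we can take $r=\|h\|$.

Put $m=5q$, and choose $u$ such that $\delta=d(u,gu)$ satisfies $m\delta\geq4r$. There are points $x_0,\dots,x_m\in\U$ with $d(x_i,x_j)=|i-j|\delta$. By Lemma \ref{bounded extension} there are $c_i\in B$ sending $(u,gu)$ to $(x_{i-1},x_i)$. The element
\[
g'=(c_mgc_m^{-1})\cdots(c_1gc_1^{-1})
\]
sends $x_0$ to $x_m$, so it moves a point by at least $4r$. By Proposition \ref{factorization}, $h$ is a product of $64$ $B$-conjugates of $g'^{\pm1}$. Hence it is a product of $64m=320q$ $B$-conjugates of $g^{\pm1}$.
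\end{proof}

\begin{thm*}[\ref{simple theorem}]
\textsimple
\end{thm*}
\begin{proof}
The first assertion follows from Theorem \ref{conjugates theorem}, and it implies that $B(X)$ is simple. It also shows that every non-trivial normal subgroup of $\Isom(\U_{\R})$ contains $B(\U_{\R})$. Since $\Isom(\U_{\R})/B(\U_{\R})$ is simple by \cite{TZ1}, the list of normal subgroups is complete.
\end{proof}

\subsection{Norms and topologies}

\begin{thm*}[\ref{norms theorem}]
\textnorms
\end{thm*}
\begin{proof}
For (1), we may assume that $X=\U_S$. Given $h\in B$, choose $r\in S_{>0}$ with $r\geq\|h\|$. By Lemma \ref{bounded extension} some $g\in B$ moves a point by $4r$. Now apply the first claim of Proposition \ref{factorization}.

For (2), let $\varphi(t)=\sup\{\nu(k)\mid k\in B(X),\ \|k\|\leq t\}$. Theorem \ref{conjugates theorem}, applied with any fixed $g\in B(X)\setminus\{1\}$, shows that $\varphi(t)$ is finite. If $h\neq1$ and $\|k\|\leq\|h\|$, the same theorem gives $\nu(k)\leq320\,\nu(h)$. Both inequalities follow.

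For (3), the three topologies are distinct and have invariant bases. Consider any non-discrete group topology with an invariant base, and let $V$ be a neighbourhood of $1$. Choose a symmetric invariant neighbourhood $V_0$ with $V_0^{320}\subseteq V$, and take $g\in V_0\setminus\{1\}$. By Theorem \ref{conjugates theorem}, $V$ contains every $h$ with $\|h\|\leq\|g\|$. So the topology is contained in that of uniform convergence.

Suppose the inclusion is strict. Then there is $s>0$ such that every neighbourhood of $1$ contains an element of displacement greater than $s$. Given $h\neq1$ and a neighbourhood $V$ of $1$, put $q=\lceil\|h\|/s\rceil$, and choose a symmetric invariant neighbourhood $V_0$ with $V_0^{320q}\subseteq V$. Theorem \ref{conjugates theorem} gives $h\in V$. Hence the topology is indiscrete.
\end{proof}

We have not tried to optimize the constants, and we do not know the answer to the following.

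\begin{question}
Is every element of $B(\U_{\R})$ a single commutator of bounded isometries?
\end{question}

\begin{thebibliography}{99}

\bibitem{And} R. D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. \textbf{80} (1958), 955--963.

\bibitem{BIP} D. Burago, S. Ivanov and L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, in: Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008), 221--250.

\bibitem{CV} P. J. Cameron and A. M. Vershik, \emph{Some isometry groups of the Urysohn space}, Ann. Pure Appl. Logic \textbf{143} (2006), 70--78.

\bibitem{EHKLZ} D. M. Evans, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, Y. Li and M. Ziegler, \emph{Simplicity of the automorphism groups of generalised metric spaces}, J. Algebra \textbf{584} (2021), 163--179.

\bibitem{GN} Z. Ghadernezhad and J. de la Nuez Gonz\'alez, \emph{Group topologies on automorphism groups of homogeneous structures}, arXiv preprint, September 2019.

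\bibitem{Las} D. Lascar, \emph{Les automorphismes d'un ensemble fortement minimal}, J. Symbolic Logic \textbf{57} (1992), 238--251.

\bibitem{LS} M. W. Liebeck and A. Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. (2) \textbf{154} (2001), 383--406.

\bibitem{MT} D. Macpherson and K. Tent, \emph{Simplicity of some automorphism groups}, J. Algebra \textbf{342} (2011), 40--52.

\bibitem{TZ1} K. Tent and M. Ziegler, \emph{On the isometry group of the Urysohn space}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 289--303.

\bibitem{TZ2} K. Tent and M. Ziegler, \emph{The isometry group of the bounded Urysohn space is simple}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1026--1030.

\end{thebibliography}

\end{document}
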